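\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theo}{{\bfseries Theorem}}[section]
\newtheorem{prop}[theo]{{\bfseries Proposition}}
\newtheorem{lem}[theo]{{\bfseries Lemma}}
\newtheorem{cor}[theo]{{\bfseries Corollary}}
\newtheorem{df}[theo]{{\bfseries Definition}}
\newtheorem{ques}[theo]{{\bfseries Question}}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\te}{\theta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\SX}{{\mathbf S_X}}
\newcommand{\SY}{{\mathbf S_Y}}
\newcommand{\pf}{{\bfseries Proof:} }
\newcommand{\epf}{\hfill $\Box$ \vspace{.5cm}}

\begin{document}

\title{\bfseries Zero Determinant Strategies: A Conservation Law and the Outcome of Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
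We determine the outcome of the replicator dynamics on the entire continuum of zero determinant
strategies for the iterated Prisoner's Dilemma. Each such strategy carries a number, its
\emph{leverage}, and selection never changes the sign of the mean leverage. A diverse population
with positive mean leverage converges to a single strategy, the fully cooperative equalizer. With
negative mean leverage it converges to defection. In particular, the uniform population of reactive
strategies in the donation game converges to Generous Tit-for-Tat when the benefit to cost ratio is
above $\ln 4/(\ln 4-1)$, and to unconditional defection when the ratio is below this number. For
finitely many zero determinant strategies we show that at most two can coexist permanently and that
there are no stable limit cycles. This answers a question of Akin.
\end{abstract}

\section{Evolution in the Iterated Prisoner's Dilemma}

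In each round of the \emph{Prisoner's Dilemma} two players, X and Y, either cooperate or defect.
With the outcomes ordered $cc,cd,dc,dd$, the move of X written first, their payoffs are
\begin{equation}
\SX \ = \ (R,S,T,P) \qquad \mbox{and} \qquad \SY \ = \ (R,T,S,P),
\end{equation}
where $T>R>P>S$ and $2R>T+S$. An affine change of units makes $T=1$ and $S=0$, so that
$R>\frac12$. The game is repeated forever, and $s_X,s_Y$ denote the long run average payoffs.
A \emph{memory-one plan} $\mathbf p$ lists the probabilities of cooperating after each of the four
outcomes. Examples are Tit-for-Tat, $TFT=(1,0,1,0)$, as well as $Repeat=(1,1,0,0)$ and
$AllD=(0,0,0,0)$.

Press and Dyson [14] discovered the \emph{zero determinant strategies} (ZDS's), with which a player
imposes a linear relation on the two payoffs. We set aside the exceptional ones, which are the
mixtures of $TFT$ and $Repeat$. The others are the plans with
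\begin{equation}\label{zds}
\begin{split}
\mathbf p-(1,1,0,0) \ &= \ g\,\big(h\,\SX-(1+h)\,\SY+Z\,\mathbf 1\big)\\
&= \ g\,(Z-R,\ Z-1-h,\ Z+h,\ Z-P), \qquad g>0.
\end{split}
\end{equation}
For small $g$ this defines a plan exactly when $\si=(Z,h)$ lies in the \emph{strip}
\begin{equation}\label{strip}
P \ \le \ Z \ \le \ R, \qquad h \ \ge \ -\min(Z,1-Z).
\end{equation}
If X uses this plan then, whatever Y does,
\begin{equation}\label{pd}
s_Y-Z \ = \ h\,(s_X-s_Y).
\end{equation}
See [14], or Proposition 3.2 of Akin [1], where $h$ appears as $\bar\al Z$.

We call $Z$ the \emph{value} of the strategy and $h$ its \emph{leverage}. The value is what the
strategy earns against itself. With positive leverage the two payoffs rise and fall together, and
$TFT$ is the limit $h\to\infty$. Among the ZDS's with $h>0$, those with $Z=P$ are the extortioners
of [14] and those with $Z=R$ are the good strategies of [1]. The strategies with $h=0$ are the
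equalizers of Boerlijst, Nowak and Sigmund [3]. Two points of the strip will be important:
\begin{equation}
\si_+ \ = \ (R,0) \qquad \mbox{and} \qquad \si_- \ = \ (P,\,-\min(P,1-P)).
\end{equation}
The first is the equalizer which cooperates fully with itself. The second has the least leverage
among the strategies of lowest value.

When X uses $\si=(Z,h)$ and Y uses $\bar\si=(\bar Z,\bar h)$, we have two equations of the form
(\ref{pd}). Solving them, we find that X receives
\begin{equation}\label{pay}
A(\si,\bar\si) \ = \ \bar Z+\bar h\,Q(\si,\bar\si), \qquad \mbox{where} \quad
Q(\si,\bar\si) \ = \ \frac{Z-\bar Z}{1+h+\bar h}.
\end{equation}
The denominator vanishes only if $\si=\bar\si=(\frac12,-\frac12)$. There we put $Q=0$, which
corresponds to equal initial plays. Notice that
\begin{equation}\label{avg}
\frac{A(\si,\bar\si)+A(\bar\si,\si)}{2} \ = \ \frac{(1+2\bar h)Z+(1+2h)\bar Z}{(1+2\bar h)+(1+2h)}
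\end{equation}
always lies between $Z$ and $\bar Z$.

A \emph{population} is a probability measure $\pi$ on the strip. We write $A(\si,\pi)$ and
$A(\pi,\pi)$ for the averages of $A$ in the indicated variables. Selection acts by the
\emph{replicator equation} of Taylor and Jonker [16],
\begin{equation}\label{rep}
\frac{d}{dt}\,\pi_t(d\si) \ = \ \big(A(\si,\pi_t)-A(\pi_t,\pi_t)\big)\,\pi_t(d\si).
\end{equation}
Since $A$ is bounded and measurable, each initial population determines a unique solution,
differentiable in the total variation norm (Oechssler and Riedel [13]).

That cooperation can be an equilibrium does not tell us whether a population will get there. The
best known evidence on this point is an experiment of Nowak and Sigmund [11]. They let a hundred
\emph{reactive} plans $(p,q,p,q)$ compete. Usually defection won. But if a plan close to $TFT$ was
present, it overturned the defectors and then gave way to \emph{Generous Tit-for-Tat}, a strategy
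singled out earlier by Molander [9].

The theorems which bear on this story concern much simpler populations. N\'u\~nez Rodr\'{\i}guez
and Neves [12] analyzed a version with three strategies. If mutations are rare, so that one resident
type meets one mutant at a time, the direction of change is described by Nowak and Sigmund [10] for
reactive plans, and by Hilbe, Nowak and Traulsen [7] and Stewart and Plotkin [15] for ZDS's.
Recently Wolfe and Plotkin [17] observed the same two outcomes in simulations of gradient learners.
They proved sufficient conditions for convergence of a population confined to one edge of the
square of reactive plans. For equation (\ref{rep}) with finitely many ZDS's, Akin showed that the
highest value wins if all the leverages are positive and that the lowest wins if all are negative
([1], Theorem 4.11). With both signs present he solved the case of two strategies, and he asked how
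many strategies can coexist and whether there can be a stable limit cycle ([1], Question 4.13).

We will see that the case of mixed signs is governed by one number, the \emph{mean leverage}
\begin{equation}
H(\pi) \ = \ \int h \ d\pi .
\end{equation}

\begin{df}\label{diverse}
A population is \emph{diverse} if it has a density on the strip, with respect to $dZ\,dh$, which
lies between two positive constant multiples of $(1+h)^{-3}\lambda(h)$. Here $\lambda\ge0$ is any
bounded, nonincreasing function which is positive at some $h>0$.
\end{df}

The exponent comes from choosing a plan at random. The numbers $g,gZ,gh$ are linear coordinates on
the three dimensional set of ZDS plans, and the largest admissible $g$ in (\ref{zds}) is comparable
to $(1+h)^{-1}$. So the uniform distribution on these plans is diverse, with $\lambda=1$, as is any
distribution on them whose density is bounded above and below. The factor $\lambda$ allows large
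leverages to be rarer than this, or absent. Our main result is the following.

\begin{theo}\label{main}
Let $\pi_t$ be the solution of (\ref{rep}) which begins at a diverse population $\pi_0$.
\begin{itemize}
\item[(a)] If $H(\pi_0)>0$, then $\pi_t$ converges weakly to the point mass at $\si_+$, and the mean
payoff $A(\pi_t,\pi_t)$ tends to $R$.
\item[(b)] If $H(\pi_0)<0$, then $\pi_t$ converges weakly to the point mass at $\si_-$, and the mean
payoff tends to $P$.
\item[(c)] If $H(\pi_0)=0$, then the mean payoff stays bounded away from $R$.
\end{itemize}
\end{theo}

Thus full cooperation evolves iff $H(\pi_0)>0$. The criterion makes no reference to the values $Z$,
that is, to how cooperative the population is at the start. Also, the winner in (a) is not one of the
good strategies. It is the point on their boundary where the leverage has fallen to zero.

The \emph{donation game} has $(R,S,T,P)=(b-c,-c,b,0)$ before normalization, with $b>c>0$. In this
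game every reactive plan is a ZDS. So we can solve the donation game version of the Nowak--Sigmund
experiment with all of the reactive plans present at once.

\begin{cor}\label{reactive}
In the donation game, let the initial population have a density on the square of reactive plans
$(p,q)$ which lies between two positive constants. Let $E$ be the initial mean of $1/(1-p+q)$.
If $E>b/(b-c)$, then the population converges to Generous Tit-for-Tat, $(p,q)=(1,1-c/b)$.
If $E<b/(b-c)$, then it converges to $AllD$.

In particular, the uniform population converges to Generous Tit-for-Tat if
\begin{equation}
\frac bc \ > \ \frac{\ln 4}{\ln 4-1} \ = \ 3.588\ldots
\end{equation}
and to $AllD$ if the inequality is reversed.
\end{cor}

For populations made up of $n$ given strategies, (\ref{rep}) is a flow on a simplex $\Delta$. An
\emph{attractor} is a nonempty, compact, invariant set which is asymptotically stable. The system is
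\emph{permanent} when the boundary of $\Delta$ is a repellor, so that some attractor in the interior
attracts every interior point, see [8]. Akin's question has the following answer.

\begin{theo}\label{finite}
Consider (\ref{rep}) for $n$ points of the strip.
\begin{itemize}
\item[(a)] If $n\ge3$, then no attractor lies in the interior of $\Delta$. In particular, no interior
equilibrium is asymptotically stable and the system is not permanent.
\item[(b)] Every attractor contains an equilibrium at which at most two strategies are present. In
particular, there is no asymptotically stable limit cycle.
\item[(c)] For every $n\ge2$ there are $n$ strategies with distinct values for which the system has
a Lyapunov stable interior equilibrium.
\end{itemize}
\end{theo}

Two strategies can coexist permanently ([1], Proposition 4.12), and so (a) is sharp.

The next section contains the conservation law behind all of these results and the proof of
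Theorem \ref{finite}. Theorem \ref{main} is proved in Sections 3 and 4, and its corollary in
Section 5.

\section{The Conservation Law}

For a measure $m$ we write $m[f]$ for $\int f\,dm$ and $m[f;E]$ for the integral over a set $E$.
The positive and negative parts of $f$ are $f_+,f_-\ge0$. A dot denotes $d/dt$.

The term $\bar Z$ in (\ref{pay}) does not depend on $\si$ and so cancels from (\ref{rep}). We may
therefore replace $A$ by
\begin{equation}
G(\si,\bar\si) \ = \ A(\si,\bar\si)-\bar Z \ = \ \bar h\,Q(\si,\bar\si), \qquad |G|\le1 .
\end{equation}
Given a solution $\pi_t$, define
\begin{equation}\label{xdef}
\ell_t(\si)=\int_0^tG(\si,\pi_s)\,ds, \qquad x_t=e^{\ell_t}\pi_0, \qquad M(t)=x_t[1].
\end{equation}
Integrating (\ref{rep}) gives $\pi_t=x_t/M(t)$. We will usually omit $t$ from the notation.

\begin{prop}\label{law}
If $\pi_0[|h|]<\infty$, then $x_t[h]$ is constant. Hence
\begin{equation}\label{Hlaw}
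H(\pi_t) \ = \ \frac{H(\pi_0)}{M(t)}, \qquad \mbox{with} \quad \frac{\dot M}{M} \ = \ G(\pi,\pi),
\end{equation}
and the sign of the mean leverage never changes.
\end{prop}

\pf Since $G$ is bounded, for every $\pi_0$-integrable $f$ we have
\begin{equation}\label{moment}
\frac{d}{dt}\,x[f] \ = \ M\iint f(\si)\,\bar h\,Q(\si,\bar\si)\ \pi(d\si)\,\pi(d\bar\si).
\end{equation}
With $f=1$ this is the equation for $M$. With $f=h$ the integrand $h\bar h\,Q$ is antisymmetric and
so the integral is zero. \epf

{\bfseries Remark:} The measure $x_t$ solves a Lotka--Volterra system of the kind which Volterra
called conservative, except that here the weights $h$ have both signs. For competition among
cooperators, defectors and one error-prone reciprocator, Brandt and Sigmund [4] found an invariant
line and a family of closed orbits. The surface $H=0$ generalizes their line. The use of an
invariant volume to exclude attractors, which comes next, follows Eshel and Akin [5] and Akin and
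Losert [2].
\vspace{.5cm}

{\bfseries Proof of Theorem \ref{finite}:} We first recall why a flow on a connected, noncompact
manifold which preserves a smooth, positive volume $m$ has no attractor. An attractor $\Lambda$
attracts some compact neighborhood $O$ uniformly. By invariance, $m(O)$ is then at most the volume of
any neighborhood of $\Lambda$, so that $m(O\setminus\Lambda)=0$. Hence $\Lambda$ is the interior of
$O$. It is both open and compact, which is impossible.

(a) If every $h_i=0$, then the flow is trivial and preserves any volume on the interior of $\Delta$.
Assume otherwise. On the interior use the coordinates $\xi_i=\ln(\pi_i/\pi_n)$ for $i<n$. Then
$\dot\xi_i=(G\pi)_i-(G\pi)_n$ and $\partial\pi_j/\partial\xi_i=\pi_j(\delta_{ij}-\pi_i)$. As
$G_{ii}=0$, the divergence of the vector field is
\begin{equation}
\sum_{i=1}^n\pi_i\big[G_{ii}-(G\pi)_i-G_{ni}+(G\pi)_n\big] \ = \ -G(\pi,\pi).
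\end{equation}
(The term $i=n$ is zero.) By (\ref{Hlaw}), the time $t$ map $\phi_t$ has Jacobian $1/M$ and
satisfies $H\circ\phi_t=H/M$. So the volume $d\xi/|H|$ is preserved on each of the invariant open
sets $\{H>0\}$ and $\{H<0\}$.

If the invariant set $\Sigma=\{H=0\}$ in the interior is nonempty, then the $h_i$ take both signs,
$\nabla H\ne0$, and $\Sigma$ is a hypersurface of dimension $n-2\ge1$. At its points
$d(H\circ\phi_t)=dH/M$. So $\phi_t$ stretches the direction normal to $\Sigma$ by
$M^{-1}|\nabla H(\xi)|/|\nabla H(\phi_t\xi)|$, and its Jacobian along $\Sigma$ is
$|\nabla H(\phi_t\xi)|/|\nabla H(\xi)|$. That is, surface area divided by $|\nabla H|$ is preserved
on $\Sigma$.

Each of the three sets is convex in $\Delta$ and, if nonempty, is a connected, noncompact manifold.
An interior attractor which meets $\Sigma$ would intersect it in an attractor for the flow on
$\Sigma$. One which misses $\Sigma$ would yield an attractor in $\{H>0\}$ or in $\{H<0\}$. Neither
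can happen.

(b) Choose a minimal face of $\Delta$ which meets the attractor. The intersection is an attractor
for the flow on that face and lies in its relative interior. By (a), the face is a vertex or an
edge. A nonempty, compact, invariant subset of a segment contains an equilibrium.

(c) Choose distinct small numbers $h_i$, of both signs, and let $Z_i=Z_0-\ep h_i(1+h_i)$, with
$P<Z_0<R$ and $\ep>0$ small. These are points of the strip with distinct values, and
$Q_{ij}=-\ep(h_i-h_j)$. The system becomes $\dot\pi_i=-\ep\,\pi_i(h_i-H)H$, and so every point of
$\Sigma$ is an equilibrium. An interior solution has $\pi_i(t)$ proportional to
$\pi_i(0)e^{-sh_i}$, where $\dot s=\ep H$. Along this curve $dH/ds$ is minus the variance of $h$,
and so $s$ moves monotonically to the unique zero of $H$. When $\pi(0)$ is close to a given point of
$\Sigma$, that zero is close to $s=0$. This is Lyapunov stability. \epf

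\section{Diverse Populations and Defection}

From now on $\pi_0$ is diverse and $H_0=H(\pi_0)$. We use the coordinates
\begin{equation}
\te \ = \ \frac{Z-P}{R-P}\in[0,1], \qquad \ka \ = \ \frac{h}{1+h}\in[-1,1).
\end{equation}
Thus $h=\ka/(1-\ka)$ and $1+h=1/(1-\ka)$. The density of $\pi_0$ with respect to $d\te\,d\ka$ is
comparable to $(1-\ka)\lambda$. In particular, \emph{the density of $(1+h)\pi_0$ is bounded}.

In this section and the next, $c$ and $K$ are positive constants which may change from line to
line. They may depend on the game, on $\pi_0$ and on parameters which have been fixed, but not on
$t,\te$ or $\ka$. We write $f\lesssim g$ for $f\le Kg$, and $f\asymp g$ when also $g\lesssim f$.
Such estimates are asserted for large $t$.

A \emph{fiber} is the set of points of the strip with a given $\ka$. By (\ref{strip}), each nonempty
fiber is a $\te$-interval containing the point $\te_*<1$ at which $Z=\max(P,\frac12)$. Let
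$\ka_P<0$ be the $\ka$ coordinate of $\si_-$. For $\ka>\ka_P$ the fiber begins at $\te=0$ and has
positive length, nondecreasing in $\ka$. Fix $0<\eta<\min(\frac14,-\ka_P)$ so that $\lambda>0$ at
$\ka=\eta$ and so that the fibers with $\ka\ge-\eta$ are \emph{full}, i.e.\ equal to $[0,1]$.

We rescale time by the factor $R-P$. Then $G$, which is still bounded, becomes
$(\te-\bar\te)\,k(\ka,\bar\ka)$ with
\begin{equation}\label{kernel}
k(\ka,\bar\ka) \ = \ \frac{(1-\ka)\bar\ka}{1-\ka\bar\ka} \ = \ 1-\frac{1-\bar\ka}{1-\ka\bar\ka}.
\end{equation}
The past of the population is recorded by the measures
\begin{equation}
\nu=\int_0^t\pi_s\,ds, \qquad C=\te\,\nu, \qquad D=(1-\te)\,\nu .
\end{equation}
We think of $C$ and $D$ as the accumulated cooperation and defection. For $-1<\ka<1$ put
\begin{equation}
\al(\ka)=\int k(\ka,\bar\ka)\,dD, \qquad \be(\ka)=-\int k(\ka,\bar\ka)\,dC, \qquad F=\al-\be,
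\end{equation}
integrating over the barred variables. Since $\te-\bar\te=\te(1-\bar\te)-(1-\te)\bar\te$,
\begin{equation}\label{ell}
\ell(\te,\ka) \ = \ \te\,\al(\ka)+(1-\te)\,\be(\ka) \ = \ \be(\ka)+\te F(\ka).
\end{equation}
So selection has favored high values on the fibers where $F>0$, and low values where $F<0$. We will
use the abbreviations
\begin{equation}
\begin{gathered}
N=\nu[\ka^2], \qquad J=D[\ka^2(1-\ka)], \qquad B=2+N+|F(0)|,\\
D^-=D[\ka_-], \qquad D^+=D[\ka_+(1-\ka)], \qquad Y_\pm=x[h_\pm].
\end{gathered}
\end{equation}
Notice that $F(0)=\nu[\ka]$, so that $B\lesssim t$. The conservation law says
\begin{equation}\label{balance}
Y_+ \ = \ H_0+Y_- .
\end{equation}
A prime will denote $\partial/\partial\ka$, and a tilde will denote division by $1-\ka$, as in
$\tilde F=F/(1-\ka)$.

\begin{lem}\label{shape}
\begin{itemize}
\item[(a)] $\tilde\al\le D[h]$, $\ \tilde F\le\nu[h]$ and $F\le t$.
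\item[(b)] $\tilde F'\ge N/4$ and $\tilde\be'\le-C[\ka^2]/4$. On any fixed compact interval
$I\subset(-1,1)$ we have $\tilde F'\lesssim N$ and $|F|\lesssim B$.
\item[(c)] $\be$ is convex and $\al$ is concave, with $-\al''\asymp J$ on $[-\frac12,\frac12]$.
\item[(d)] On $[0,1)$ we have $\frac{d}{dt}\al'\le2\dot D^--\dot D^+$, and so $\al'\le 2D^--D^+$.
\item[(e)] With $I$ as in (b),
$$\int_I\frac{d\ka}{1+|F|} \ \lesssim \ \frac{\ln B}{B} \qquad \mbox{and} \qquad
\int_0^1\frac{d\ka}{1+|F|} \ \lesssim \ N^{-1/4}.$$
\end{itemize}
\end{lem}

\pf We have $k\le1$, and $\tilde k=\bar\ka/(1-\ka\bar\ka)$ tends to $\bar h$ as $\ka\to1$. Moreover,
$$\tilde k'=\frac{\bar\ka^2}{(1-\ka\bar\ka)^2}, \qquad
k'=-\frac{\bar\ka(1-\bar\ka)}{(1-\ka\bar\ka)^2}, \qquad
k''=-\frac{2\bar\ka^2(1-\bar\ka)}{(1-\ka\bar\ka)^3}.$$
Integrating these gives (a)--(d).

(e) If $|F(0)|$ exceeds a large enough multiple of $N$, then $1+|F|\gtrsim B$ throughout $I$.
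Otherwise $\tilde F'\gtrsim B$. In either case the first estimate follows. For the second, the set
where $1-\ka\le N^{-1/4}$ or $|\tilde F|\le N^{1/2}$ has length $\lesssim N^{-1/4}$, and off this
set $|F|\ge N^{1/4}$. \epf

Let $W(\ka)$ be the integral of $e^\ell\,d\te$ over the fiber. The $\ka$-marginal of $x$ has density
comparable to $(1-\ka)\lambda W$. By a \emph{fiber mean} we mean a conditional expectation under
$\pi_t$, given $\ka$.

\begin{lem}\label{fiber}
\begin{itemize}
\item[(a)] On a full fiber, $W\asymp e^{\max(\al,\be)}/(1+|F|)$. The fiber means of $1-\te$ and of
$\te$ are comparable to $1/(1+F_+)$ and $1/(1+F_-)$, respectively.
\item[(b)] On every fiber, $W\lesssim e^{\max(\al,\be)}/(1+|F|)$, and the fiber mean of $1-\te$ is
$\gtrsim1/(1+F_+)$.
\item[(c)] For fixed $\ka_1>\ka_P$, we have $W\gtrsim e^\be/(1+|F|)$ when $\ka\ge\ka_1$.
\end{itemize}
\end{lem}

\pf By (\ref{ell}) the conditional density on a fiber is, up to bounded factors, proportional to
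$e^{\te F}$. Integrating this exponential gives (a), (c) and the first part of (b). For the second
part, let $\te_1$ be the upper end of the fiber. If $\te_1\le(1+\te_*)/2$, then $1-\te\gtrsim1$ on
the whole fiber. Otherwise the fiber has length at least $(1-\te_*)/2$, and then the mean of
$\te_1-\te$ is already $\gtrsim1/(1+F_+)$. \epf

Near $\ka=0$ are the equalizers, which exert no selection. The next lemma limits how tightly the
population can gather there. Let $r=\frac{\eta}{4}\sqrt{J(1)/J(t)}$, so that $r\asymp J^{-1/2}$ and
$4r\le\eta$ for $t\ge1$.

\begin{lem}\label{spread}
Let $m$ be either $\pi$ or $(1-\te)\pi$. For $0<s\le r$,
\begin{equation}\label{noconc}
m(|\ka|\le s) \ \lesssim \ \frac sr\ m(r\le|\ka|\le4r).
\end{equation}
Consequently,
\begin{equation}\label{conseq}
\dot N\gtrsim J^{-1}, \qquad N\gtrsim\sqrt t, \qquad \pi[|\ka|]\lesssim\sqrt J\,\dot N, \qquad
D^-\lesssim J^{3/2}.
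\end{equation}
\end{lem}

\pf By Lemma \ref{shape}(c), $\ell''\ge-KJ$ on $[-\eta,\eta]$ for each $\te$. So if $|\ka|\le r$ and
$2r\le u\le3r$, then
$$\ell(\te,\ka) \ \le \ \max\big(\ell(\te,\ka+u),\,\ell(\te,\ka-u)\big)+K.$$
Exponentiating and averaging over $u$, we see that $e^{\ell(\te,\ka)}$ is at most $K/r$ times the
integral of $e^{\ell(\te,\cdot)}$ over $[-4r,-r]\cup[r,4r]$. The density of $\pi_0$ is comparable to
$1$ where $|\ka|\le\eta$, and (\ref{noconc}) follows.

Taking $s=r$ gives $\pi(|\ka|\ge r)\gtrsim1$ and so $\dot N\gtrsim r^2$. As $J\le2N$, we get
$N\dot N\gtrsim1$. The last two estimates come from $|\ka|\le r+\ka^2/r$. With $m=\pi$ this gives
$\pi[|\ka|]\lesssim\dot N/r$. With $m=(1-\te)\pi$ we obtain
$\dot D^-\le r\,m(|\ka|\le r)+m[\ka_-^2]/r\lesssim\dot J/r\asymp\sqrt J\,\dot J$. \epf

We now show that the fibers on which cooperation has not taken hold lose out to those of still
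lower leverage.

\begin{lem}\label{lose}
\begin{itemize}
\item[(a)] $\be(0)+\frac\eta8\,C[\ka^2] \ \le \ \ln\big(Kt(1+Y_-)\big)$.
\item[(b)] For fixed $\ka_1>\ka_P$ and $L\ge0$,
$$x[\,1+h\,;\ \ka\ge\ka_1,\ F\le L\,] \ \lesssim \ t^{-c}(1+Y_-).$$
\end{itemize}
\end{lem}

\pf (a) Call the left side $w$. We may assume $w>0$. On $[-\eta,-\eta/2]$ we have
$\be\ge\tilde\be\ge w$ by Lemma \ref{shape}(b). Hence $Y_-\gtrsim e^w/B\gtrsim e^w/t$ by
Lemma \ref{fiber}(c).

(b) We may assume $\ka_1<0$. Fix $\ka_P<\ka_3<\ka_2<\ka_1$, and now let $w=\tilde\be(\ka_2)_+$. If
$w>0$, then $\be\ge(1-\ka_2)w$ on $[\ka_3,\ka_2]$ and so $Y_-\gtrsim e^{(1-\ka_2)w}/B$. In any case
$e^{(1-\ka_2)w}\lesssim B(1+Y_-)$. For $\ka\ge\ka_1$ we have $\be(\ka)\le(1-\ka)w$, and therefore
$$e^{\be(\ka)} \ \lesssim \ (1+Y_-)\,B^{(1-\ka)/(1-\ka_2)}.$$
Where $F\le L$, Lemma \ref{fiber}(b) gives $W\lesssim e^\be/(1+|F|)$. So the quantity to be
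estimated is at most a constant times
$$(1+Y_-)\int_{\ka_1}^1\frac{B^{(1-\ka)/(1-\ka_2)}}{1+|F|}\ d\ka .$$
Apply Lemma \ref{shape}(e). On $[\ka_1,\frac9{10}]$ the exponent is at most
$(1-\ka_1)/(1-\ka_2)<1$, and the integral is $\lesssim B^{-c}$. On $[\frac9{10},1)$ the exponent is
at most $\frac1{10}$. As $B\lesssim t\lesssim N^2$, that integral is $\lesssim N^{1/5-1/4}$.
Finally, $B\ge N\gtrsim\sqrt t$. \epf

{\bfseries Proof of Theorem \ref{main}(b) and (c):} If $H_0\le0$, then $\nu[h]\le0$ by
Proposition \ref{law}, and so $F\le0$ everywhere by Lemma \ref{shape}(a). By Lemma \ref{fiber}(b),
$\pi[1-\te]\gtrsim1$. From (\ref{avg}) we have $R-A(\pi,\pi)\ge(R-P)\,\pi[1-\te]^2$. This proves (c).

Now let $H_0<0$. Lemma \ref{lose}(b) with $L=0$ gives $Y_+\lesssim t^{-c}(1+Y_-)$. By
(\ref{balance}), $Y_+$ and $Y_-$ are bounded. The same lemma then shows that
$M\lesssim Y_-+x(\ka\ge-\eta)$ is bounded. On the other hand, $M\ge2|H_0|$ because $h\ge-\frac12$.
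So $M\asymp1$, and
\begin{equation}\label{down}
\pi[\,1+h\,;\ \ka\ge\ka_1] \ \lesssim \ t^{-c} \qquad \mbox{for each fixed } \ka_1>\ka_P .
\end{equation}

It remains to show that $\pi[\te]\to0$. We have $\nu[h]=H_0\int_0^tds/M\le-ct$, and so
$F\le-c(1-\ka)t$. For $\ka>0$ the fiber mean of $\te$ is therefore $\lesssim(1+h)/t$. By
(\ref{down}), $\dot C[\ka_+]\lesssim t^{-1-c}$, and $C[\ka_+]$ is bounded. Since
$\be(0)=C[\ka_-]-C[\ka_+]$, Lemma \ref{lose}(a) gives $C[\ka_-]\lesssim\ln t$. Thus
$y(t)=x_t[\te h_-]$ satisfies $\int_0^ty\,ds\lesssim\ln t$.

Compute $\dot y$ from (\ref{moment}). After symmetrizing, the pairs with $\bar h<0$ contribute
$$-\frac M2\iint\frac{h_-\bar h_-(\te-\bar\te)^2}{1+h+\bar h}\ d\pi\,d\pi \ \le \ 0.$$
For the pairs with $\bar h>0$ we have $0\le k\le1$, and so they contribute at most
$y\cdot\pi(\ka>0)$. Hence $\dot y\le Kt^{-c}y$, where we may take $c<1$. It follows that
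$y(t)\lesssim y(s)$ for $t-t^c\le s\le t$, and so $y(t)\lesssim t^{-c}\ln t\to0$. Together with
(\ref{down}) this gives $\pi[\te]\to0$.

The only point of the strip with $\te=0$ and $\ka\le\ka_P$ is $\si_-$. So $\pi_t$ converges to the
point mass there. By (\ref{avg}) the mean payoff tends to $P$. \epf

\section{The Evolution of Generosity}

Throughout this section $H_0>0$, and we write $Y$ for $Y_+$. By (\ref{balance}),
\begin{equation}\label{Ybig}
Y\ge H_0 \qquad \mbox{and} \qquad Y\ge Y_- .
\end{equation}

The proof has two stages. First, the strategies of positive leverage cannot disappear, and by
Lemma \ref{lose} they can persist only by becoming cooperative. The cooperators then gather near the
maximum of the concave function $\al$, and the second stage locates this maximum. By
Lemma \ref{shape}(d), the small residue of defection among players of positive leverage pushes it
down, while an outbreak of defectors of negative leverage may push it back up. We will see that an
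outbreak uses up part of $Y$. Because $Y$ cannot fall below $H_0$, the outbreaks are too weak.

\begin{prop}\label{coop}
$D[|h|]\le\exp(K\sqrt{\ln t})$ and $F(0)\gtrsim N$.
\end{prop}

\pf Let $\rho=h_+x/Y$. This is a probability measure on the full fibers with $\ka>0$, and its density
is $\lesssim e^\ell/Y$. Define
$$\tau=\nu[h_+], \qquad U=D[h_+]+(\ln\tau)^8, \qquad \om=\frac{\ln U}{4U}.$$
Then $\dot\tau=Y/M$ and $\dot D[h_+]=\dot\tau\,\rho[1-\te]$. Also
$\sqrt t\lesssim N\le2\nu[|h|]\le4\tau$. So for large $t$, $U$ increases to infinity and $\om$
decreases to zero.
\vspace{.25cm}

Step 1, the location of $\rho$: By Lemma \ref{lose}(b) and (\ref{Ybig}), $\rho(F\le L)\to0$ for
every $L$. By Lemma \ref{fiber}(a), $\rho[1-\te]\to0$. Hence $U=o(\tau)$.

Where $F\ge0$ we have $\ell\le\al\le(1-\ka)D[h]$. Since $\rho(F\ge0)\ge\frac12$,
$$H_0 \ \le \ Y \ \lesssim \ \int_0^1e^{(1-\ka)D[h]}\,d\ka .$$
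So $D[h]$ is bounded below, and
\begin{equation}\label{Ubounds}
D[|h|]\lesssim U, \qquad J\lesssim U, \qquad \ln Y\lesssim U.
\end{equation}
Where $F\ge0$ and $\ka>1-\om$ we have $e^\ell\le e^{\om U}=U^{1/4}$. As $\om U^{1/4}\to0$, it follows
that $\rho(\ka>1-\om)\to0$. At the other end, $r\,x(|\ka|\ge r)\lesssim x[|h|]\le2Y$, and so
(\ref{noconc}) gives $\rho(\ka\le s)\lesssim(s/r)^2\lesssim s^2U$ for $s\le r$. Thus, for some small
$c$ and all $t$ beyond some $t_0$,
\begin{equation}\label{where}
\rho\big(\,\te\ge\tfrac12,\ \ cU^{-1/2}\le\ka\le1-\om\,\big) \ \ge \ \tfrac12 .
\end{equation}

Step 2, an upper bound for $\be$: For $0\le\ka<1$ we have
\begin{equation}\label{Gamma}
\be(\ka)=(1-\ka)\be(0)-\ka\,\Gamma(\ka), \qquad \mbox{where} \quad
\Gamma(\ka)=\int\frac{(1-\ka)\bar\ka^2}{1-\ka\bar\ka}\ dC .
\end{equation}
Clearly $\Gamma(0)=C[\ka^2]$ and $\frac12(1-\ka)\Gamma(0)\le\Gamma(\ka)\le\Gamma(0)$. By
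(\ref{where}), the time derivative of $\Gamma(0)$ is at least
$\dot\tau\,\rho[\te\ka(1-\ka)]\gtrsim\om\dot\tau$. Hence
\begin{equation}\label{G0}
\Gamma(0) \ \gtrsim \ \om\tau .
\end{equation}
Now $\om\tau/\ln\tau\to\infty$. This is clear at the times when $U\le\sqrt\tau$, and at the others it
follows from $U=o(\tau)$. So $\ln t=o(\Gamma(0))$. From Lemma \ref{lose}(a), and then from
(\ref{Gamma}) and $Y\ge H_0$, we obtain a constant $c_0>0$ such that
\begin{equation}\label{beta}
\be(\ka) \ \le \ \ln Y+K-2c_0\Gamma(\ka) \qquad \mbox{for } 0\le\ka<1 .
\end{equation}

We need a better lower bound for $\Gamma$ near $\ka=1$. Let
$$V(t) \ = \ \int_{t_0}^t\pi_s[\,\te\ka h\,;\ 0<\ka\le1-\om(s)\,]\ ds .$$
By (\ref{where}), $\tau/\sqrt U\lesssim V\le\tau$. For $\ka,\bar\ka\ge0$ we have
$1-\ka\bar\ka\le(1-\ka)+(1-\bar\ka)$, and so the integrand in (\ref{Gamma}) is at least
$\frac12\bar\ka\bar h\min(1-\ka,1-\bar\ka)$. Therefore
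\begin{equation}\label{GV}
\Gamma(\ka) \ \ge \ \tfrac12\min(1-\ka,\om)\,V .
\end{equation}

Step 3, a differential inequality for $U$: On a fiber with $\ka>0$ and $F\ge c_0\Gamma$, the mean of
$1-\te$ is at most $K/(1+\Gamma)$ times the mean of $\te$. On a fiber with $\ka>0$ and
$F<c_0\Gamma$, we have $e^\ell\lesssim Ye^{-c_0\Gamma}$ by (\ref{ell}) and (\ref{beta}). Hence
$$\dot D[h_+] \ \lesssim \ \pi\Big[\frac{\te h_+}{1+\Gamma}\,;\ F\ge0\Big]
\ + \ \dot\tau\int_0^1e^{-c_0\Gamma}\,d\ka .$$
The second term, and the part of the first with $\ka\le\frac12$, are
$\lesssim\dot\tau/\Gamma(0)\lesssim\dot\tau/(\om\tau)$ by (\ref{G0}). The part with
$\frac12<\ka\le1-\om$ is $\lesssim\dot V/(\om V)$ by (\ref{GV}). On the remaining part
$e^\ell\le U^{1/4}$. Since $1/M\lesssim\dot\tau$ and $\ln\tau\le U^{1/8}$, that part is at most a
constant times
$$\dot\tau\,U^{1/4}\int_0^\om\frac{du}{1+uV} \ \lesssim \ U^{3/4}\,\ln\tau\cdot\frac{\dot\tau}{\tau}
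\ \le \ U^{7/8}\,\frac{\dot\tau}{\tau} \ \lesssim \ \frac{\dot\tau}{\om\tau}.$$
The derivative of $(\ln\tau)^8$ is also $\lesssim U^{7/8}\dot\tau/\tau$. Adding up, we obtain
$$\frac18\,\frac{d}{dt}(\ln U)^2 \ = \ \om\dot U \ \lesssim \ \frac{\dot\tau}{\tau}+\frac{\dot V}{V},$$
and so $(\ln U)^2\lesssim\ln\tau$.

By (\ref{where}), $Y\le2M/\om$. Hence $\dot\tau\lesssim U$ and $\tau\lesssim tU$. It follows that
$\ln\tau\lesssim\ln t$ and $U\le\exp(K\sqrt{\ln t})$. With (\ref{Ubounds}) this is the first claim.

By (\ref{conseq}) and (\ref{Ubounds}), $N\gtrsim t/U$, and so $U=o(N)$. Therefore
$\Gamma(0)=N-D[\ka^2]\ge N/2$, while $\al(0)=D[\ka]$ and $\ln Y$ are $o(N)$. Now (\ref{beta}) gives
$F(0)=\al(0)-\be(0)\gtrsim N$. \epf

Write $\Phi=F(0)=\nu[\ka]$. By the proposition and (\ref{conseq}),
\begin{equation}\label{Phi}
N \ \lesssim \ \Phi \ \lesssim \ \sqrt J\,N \qquad \mbox{and} \qquad \Phi\le t .
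\end{equation}
By Lemma \ref{shape}(b), there is then a constant $0<\eta_1\le\eta$ such that
\begin{equation}\label{Fsize}
F\asymp\Phi \ \ \mbox{on } [-\eta_1,\tfrac12], \qquad \mbox{and} \qquad
F\ge(1-\ka)\Phi \ \ \mbox{on } [0,1).
\end{equation}

Next we show that the curvature $J$ of $\al$ tends to infinity, and that $\ln Y$ is small in
comparison.

\begin{lem}\label{Jgrows}
$J\gtrsim(\ln t)^{2/5}$. Hence $e^{-cJ}\sqrt J\,\ln t\to0$ for every $c>0$.
\end{lem}

\pf On $[0,1)$ we have $F>0$, and the $\ka$-marginal of $x$ has density comparable to
$e^\al\cdot\lambda/\big((1-\ka)^{-1}+\tilde F\big)$. The second factor is nonincreasing. Let
$s=1/(4+D^-)$. By Lemma \ref{shape}(d), $\al(\ka+s)\le\al(\ka)+2$ for $0\le\ka<1-s$. Hence
$$\pi(\ka>1-s) \ \lesssim \ \pi(1-2s<\ka\le1-s).$$
Together with (\ref{noconc}), this shows that the set $\{|\ka|\ge r,\ \ka\le1-s\}$ has $\pi$-measure
$\gtrsim1$. On that set $\ka^2(1-\ka)\gtrsim\min(r^2,s)\gtrsim J^{-3/2}$, by (\ref{conseq}). Every
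fiber mean of $1-\te$ is $\gtrsim1/t$, by Lemmas \ref{fiber}(b) and \ref{shape}(a). So
$\dot J\gtrsim J^{-3/2}/t$, and we integrate. \epf

\begin{lem}\label{Ysmall}
We have
\begin{equation}\label{Yineq}
\frac{\dot Y}{Y} \ \le \ K\,\frac{\pi[\ka_-]}{\Phi} \ - \ \frac{\pi[\ka_+]}{2\,\pi[h_+]}\,\dot D^-,
\end{equation}
and $\ln Y\lesssim\sqrt J$.
\end{lem}

\pf In (\ref{moment}) with $f=h_+$, the pairs with $\bar h>0$ cancel by antisymmetry. What is left is
\begin{equation*}
\begin{split}
\frac{\dot Y}{M} \ &= \ \iint_{\ka>0>\bar\ka}\big[(1-\te)-(1-\bar\te)\big]\,
\frac{\ka|\bar\ka|}{1+\ka|\bar\ka|}\ d\pi\,d\pi\\
&\le \ \dot D[\ka_+]\,\pi[\ka_-]-\tfrac12\,\pi[\ka_+]\,\dot D^- .
\end{split}
\end{equation*}
By (\ref{Fsize}) and Lemma \ref{fiber}(a), $\dot D[\ka_+]\lesssim\pi[h_+]/\Phi$. Dividing by
$Y/M=\pi[h_+]$ gives (\ref{Yineq}).

Since $\Phi\to\infty$, there are arbitrarily late times at which $\dot\Phi=\pi[\ka]\ge0$. At such a
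time the identity $h=\ka+\ka h$ gives $H_0\ge x[\ka h]\ge\frac12x[\ka^2]$. Then by (\ref{conseq}),
$Y_-\le x[|\ka|]\lesssim\sqrt J\,x[\ka^2]\lesssim\sqrt J$, and so $Y\lesssim\sqrt J$.

For an arbitrary large $t$, let $t_1\le t$ be the last such time. On $[t_1,t]$ the function $\Phi$ is
nonincreasing. By (\ref{Yineq}), (\ref{conseq}) and (\ref{Phi}),
$$\ln Y(t)-\ln Y(t_1) \ \lesssim \ \frac{\sqrt{J(t)}}{\Phi(t)}\int_{t_1}^t\dot N\,ds
\ \lesssim \ \sqrt{J(t)} .$$
This completes the proof. \epf

Now fix $0<\ep\le\eta/4$. We record what Lemma \ref{shape}(c) implies when the maximum of $\al$ is to
the right of $\ep$, or to the left of $2\ep$.

Suppose that $\al'(\ep)\ge0$, and let $\al_0=\al(\ep/4)$. Then $\al'\gtrsim J$ to the left of $\ep/2$.
So $\al\le\al_0$ on $(-1,\ep/4]$, while $\al\ge\al_0+cJ$ on $[\ep/2,\ep]$. Using only the fibers in
the latter interval, we get from Lemma \ref{fiber}(a) and (\ref{Fsize}) that
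\begin{equation}\label{right}
\al'(\ep)\ge0 \quad \Longrightarrow \quad M\gtrsim\frac{e^{\al_0+cJ}}{\Phi} \quad \mbox{and} \quad
M\dot D^+\gtrsim\frac{e^{\al_0+cJ}}{\Phi^2}.
\end{equation}

Suppose that $\al'(2\ep)\le0$. Then $\al\ge\al(3\ep)$ on $[2\ep,3\ep]$, and so these fibers have
$x$-measure $\gtrsim e^{\al(3\ep)}/\Phi$. On $[4\ep,1)$ we have $\al\le\al(3\ep)-cJ$, and so
$$x[h;\ka>4\ep] \ \lesssim \ e^{\al(3\ep)-cJ}\int_0^1\frac{d\ka}{1+(1-\ka)\Phi}
\ \lesssim \ e^{\al(3\ep)-cJ}\,\frac{\ln t}{\Phi}.$$
By Lemma \ref{Jgrows},
\begin{equation}\label{left}
\al'(2\ep)\le0 \quad \Longrightarrow \quad \pi[h;\ka>4\ep] \ = \ o\big(\pi(2\ep\le\ka\le3\ep)\big).
\end{equation}

\begin{lem}\label{descent}
There are arbitrarily late times at which $\al'(\ep)<0$.
\end{lem}

\pf Assume instead that $\al'(\ep)\ge0$ for all large $t$. Since $\tilde F'\ge N/4$,
Lemma \ref{fiber}(b) and (\ref{Phi}) give
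$$x(\ka\le\ep/4,\ F\ge0) \ \lesssim \ e^{\al_0}\,\frac{\ln t}{N}
\ \lesssim \ e^{\al_0}\,\frac{\sqrt J\,\ln t}{\Phi}.$$
This is $o(M)$ by (\ref{right}) and Lemma \ref{Jgrows}. The fibers with $F<0$ have $\ka<-\eta_1$, and
on them the mean of $1-\te$ is $\gtrsim1$. So $\pi(F<0)\lesssim\dot D^-$. By
Proposition \ref{coop}, $D[|\ka|]=o(t)$. We conclude that
\begin{equation}\label{most}
\nu(\ka\le\ep/4) \ = \ o(t).
\end{equation}

We claim that at all points of the strip with $\ka\le0$,
\begin{equation}\label{claim}
\ell(\te,\ka) \ \le \ \al_0-c\,t\,(1-\te).
\end{equation}
Notice that $k(\ka,\bar\ka)\ge\bar\ka$ when $\ka\le0<\bar\ka$. Because $Z\le1+h$ and $R>\frac12$,
there are constants $\ka_0\in(-1,0)$ and $\delta_0>0$ such that $\te\le1-2\delta_0$ at all points of
the strip with $\ka\le\ka_0$. For $\ka_0\le\ka\le0$ the kernel $k$ is bounded, and (\ref{most}) gives
$F\gtrsim t$. Then (\ref{claim}) follows from $\ell=\al-(1-\te)F$. For $\ka<\ka_0$ we use
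$\ell=\int G\,d\nu$, with $G$ bounded. By (\ref{most}) and $D[|\ka|]=o(t)$, all but $o(t)$ of the
mass of $\nu$ has $\bar\ka>\ep/4$ and $\bar\te\ge1-\delta_0$, and there $G\le-\delta_0\ep/4$. So
$\ell\le-ct$. As $|\al_0|\lesssim D[|\ka|]=o(t)$, the claim holds here as well.

Multiply $e^\ell$ by $1-\te$ and integrate, using (\ref{claim}). We get
$M\dot D^-\lesssim e^{\al_0}/t^2\le e^{\al_0}/\Phi^2$. By (\ref{right}), $\dot D^-=o(\dot D^+)$.
Since $2D^-+D^+\ge J\to\infty$, it follows that $D^+\to\infty$ and $D^-=o(D^+)$. But then
$\al'(\ep)\le2D^--D^+$ is eventually negative, contrary to our assumption. \epf

\begin{lem}\label{barrier}
For all large $t$, $\al'(2\ep)<0$.
\end{lem}

\pf If not, then by Lemma \ref{descent} and continuity there are arbitrarily late intervals
$[t_1,t_2]$ on which $\al'(2\ep)\le0\le\al'(\ep)$, with $\al'(\ep)=0$ at time $t_1$ and
$\al'(2\ep)=0$ at time $t_2$.

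On such an interval $\al$ increases on $[0,\ep]$, and so
$\pi(0<\ka<\ep/2)\lesssim\pi(\ep/2\le\ka\le\ep)$. Together with (\ref{left}) this gives
$\pi[h_+]\lesssim\pi(\ep/2\le\ka\le4\ep)\lesssim\pi[\ka_+]$. So (\ref{Yineq}) becomes
\begin{equation}\label{Y2}
\frac{\dot Y}{Y} \ \le \ K_1\,\frac{\pi[\ka_-]}{\Phi}-2c_1\dot D^-,
\end{equation}
with positive constants $K_1,c_1$ which do not depend on the interval.

Divide the fibers with $\ka<0$ into two classes, using a small constant $\delta>0$. Where
$F\le\delta\Phi$, the fiber mean of $1-\te$ is $\gtrsim1/(1+\delta\Phi)$. These fibers contribute at
most $K(\delta+\Phi^{-1})\dot D^-$ to the first term of (\ref{Y2}), with $K$ independent of $\delta$.
Fix $\delta$ so that this is at most $c_1\dot D^-$ for large $t$. The fibers where $F>\delta\Phi$ have
$x$-measure $\lesssim e^{\al_0}/\Phi$. They contribute $\lesssim e^{\al_0}/(M\Phi^2)$, which is
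$o(\dot D^+)$ by (\ref{right}). Thus
$$\frac{\dot Y}{Y} \ \le \ -c_1\dot D^-+o(\dot D^+).$$
Comparing with Lemma \ref{shape}(d), we see that $\al'(\ep)+(2/c_1)\ln Y$ is nonincreasing on
$[t_1,t_2]$, once $t_1$ is large. At time $t_2$ we have $\al'(\ep)\gtrsim J$, because $\al'(2\ep)=0$.
So by (\ref{Ybig}) and Lemma \ref{Ysmall},
$$J(t_2) \ \lesssim \ \ln Y(t_1)-\ln Y(t_2) \ \le \ \ln Y(t_1)-\ln H_0 \ \lesssim \ \sqrt{J(t_2)}.$$
This is impossible for large $t_2$, since $J\to\infty$. \epf

{\bfseries Proof of Theorem \ref{main}(a):} By Lemma \ref{barrier} and (\ref{left}),
$\pi[h;\ka>4\ep]\to0$ for every small $\ep>0$. Hence $\pi[h_+]\to0$. By (\ref{Ybig}),
$\pi[h_-]\le\pi[h_+]$, and so $\pi[|h|]\to0$. On the fibers with $|\ka|\le\eta_1$ the mean of $1-\te$
is $\lesssim1/\Phi$, which tends to zero. So $\pi_t$ converges to the point mass at $\te=1$, $h=0$,
which is $\si_+$. By (\ref{avg}) the mean payoff tends to $R$. \epf

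\section{Reactive Strategies in the Donation Game}

We return to the notation of Corollary \ref{reactive}, in which $b$ and $c$ are the benefit and the
cost.
\vspace{.5cm}

{\bfseries Proof of Corollary \ref{reactive}:} Let X use a reactive plan $(p,q)\ne(1,0)$. In this
proof we put $r=p-q$ and $\te=q/(1-r)$. If $u$ and $v$ are the long run frequencies with which X and
Y cooperate, then $u=q+rv$. That is, $u-\te=r(v-\te)$. Before normalization $s_X=bv-cu$ and
$s_Y=bu-cv$, and so
$$s_X-(b-c)\te=(b-cr)(v-\te), \qquad s_Y-(b-c)\te=(br-c)(v-\te).$$
After normalization this is relation (\ref{pd}), with
\begin{equation}\label{hreact}
Z=\frac{c+(b-c)\te}{b+c}, \qquad \ka=\frac{br-c}{b-cr}, \qquad
h=\frac{1}{b+c}\Big(\frac{b-c}{1-r}-b\Big).
\end{equation}
The conditions $q\ge0$ and $p\le1$ say that $0\le\te\le1$. Moreover,
$$Z+h=\frac{(b-c)\,p}{(b+c)(1-r)} \qquad \mbox{and} \qquad 1+h-Z=\frac{(b-c)(1-q)}{(b+c)(1-r)}.$$
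So $(p,q)\mapsto(Z,h)$ is a homeomorphism from the square, with $TFT$ removed, onto the strip. It
takes $(1,1-c/b)$ to $\si_+$ and $(0,0)$ to $\si_-$.

We have $dp\,dq=(1-r)\,d\te\,dr$, and $r\mapsto\ka$ is an increasing diffeomorphism of $[-1,1]$.
Hence the initial population is diverse, with $\lambda=1$. By (\ref{hreact}), its mean leverage has
the sign of $(b-c)E-b$, and Theorem \ref{main} applies. For the uniform population, $r$ has density
$1-|r|$ and
$$E \ = \ \int_{-1}^1\frac{1-|r|}{1-r}\,dr \ = \ 1+(2\ln2-1) \ = \ \ln4 .$$
The stated threshold follows. \epf

{\bfseries Remarks:} (a) Formula (\ref{hreact}) accounts for the pivotal role of $TFT$ seen in [11].
The leverage of a plan near $TFT$ is inversely proportional to its distance from $TFT$. So an
arbitrarily small group, placed close enough to $TFT$, changes the sign of $H$ and with it the
outcome. The group itself disappears in the limit.

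(b) The values of the strategies in such a group are irrelevant. Extortioners bring about
cooperation just as well as good strategies of the same leverage do. This is an exact form of the
observation of Hilbe, Nowak and Sigmund [6] that extortion is a catalyst for cooperation.

(c) Some assumption of diversity is needed in Theorem \ref{main}. For example, if all the strategies
present have the same value, then $G=0$ and the population is at rest, whatever its mean leverage.
\vspace{.5cm}

Our results concern selection without mutation, among ZDS's. They leave the following open.

\begin{ques}
What is the limit of a diverse population with $H(\pi_0)=0$? Does a dichotomy like that of
Corollary \ref{reactive} hold when $R+P\ne T+S$, as for the payoffs used in [11]? In that case most
reactive plans are not ZDS's, and Proposition \ref{law} does not apply to them.
\end{ques}

\section*{References}

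\begin{itemize}

\item[1.] E. Akin, (2012) The iterated Prisoner's Dilemma: good strategies and their dynamics,
arXiv:1211.0969. Results are numbered as in the version of July, 2013.

\item[2.] E. Akin, V. Losert, (1984) Evolutionary dynamics of zero-sum games, J. Math. Biology
{\bfseries 20:} 231-258.

\item[3.] M. Boerlijst, M. Nowak, K. Sigmund, (1997) Equal pay for all prisoners, Amer. Math. Monthly
{\bfseries 104:} 303-305.

\item[4.] H. Brandt, K. Sigmund, (2006) The good, the bad and the discriminator: errors in direct and
indirect reciprocity, J. Theor. Biology {\bfseries 239:} 183-194.

\item[5.] I. Eshel, E. Akin, (1983) Coevolutionary instability of mixed Nash solutions, J. Math.
Biology {\bfseries 18:} 123-133.

\item[6.] C. Hilbe, M. Nowak, K. Sigmund, (2013) Evolution of extortion in iterated Prisoner's
Dilemma games, PNAS {\bfseries 110:} 6913-6918.

\item[7.] C. Hilbe, M. Nowak, A. Traulsen, (2013) Adaptive dynamics of extortion and compliance,
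PLoS ONE {\bfseries 8:} e77886.

\item[8.] J. Hofbauer, K. Sigmund, \emph{Evolutionary Games and Population Dynamics}, Cambridge Univ.
Press, Cambridge, UK, 1998.

\item[9.] P. Molander, (1985) The optimal level of generosity in a selfish, uncertain environment,
J. Conflict Resolution {\bfseries 29:} 611-618.

\item[10.] M. Nowak, K. Sigmund, (1990) The evolution of stochastic strategies in the Prisoner's
Dilemma, Acta Appl. Math. {\bfseries 20:} 247-265.

\item[11.] M. Nowak, K. Sigmund, (1992) Tit for tat in heterogeneous populations, Nature
{\bfseries 355:} 250-253.

\item[12.] I. N\'u\~nez Rodr\'{\i}guez, A. Neves, (2015) Evolution of cooperation in a particular case
of the infinitely repeated Prisoner's Dilemma with three strategies, arXiv:1509.01225.

\item[13.] J. Oechssler, F. Riedel, (2001) Evolutionary dynamics on infinite strategy spaces, Economic
Theory {\bfseries 17:} 141-162.

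\item[14.] W. Press, F. Dyson, (2012) Iterated Prisoner's Dilemma contains strategies that dominate
any evolutionary opponent, PNAS {\bfseries 109:} 10409-10413.

\item[15.] A. Stewart, J. Plotkin, (2013) From extortion to generosity, evolution in the iterated
Prisoner's Dilemma, PNAS {\bfseries 110:} 15348-15353.

\item[16.] P. Taylor, L. Jonker, (1978) Evolutionarily stable strategies and game dynamics, Math.
Biosciences {\bfseries 40:} 145-156.

\item[17.] J. Wolfe, J. Plotkin, (2026) Multi-agent learning of reactive strategies in iterated games,
arXiv:2610.15054.

\end{itemize}

\end{document}
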